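\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Inner products of stable polynomials with cubic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

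\begin{abstract}
Gurvits conjectured a sharp lower bound, of van der Waerden type, for the inner product of two homogeneous stable polynomials in terms of their capacities. We first prove the conjecture for all stable cubics, in any number of variables, with a remainder term that identifies the cases of equality for normalized pairs. We then deduce it in every degree when one polynomial is a product of factors of degree at most three and the other is arbitrary. The general conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of an $n \times n$ matrix $A$ is the value of the inner product $\ip{p}{q} = q(\partial) p$ on the polynomials $p(x) = \prod_i \sum_j A_{ij} x_j$ and $q(x) = x_1 \cdots x_n$. If $A$ is doubly stochastic, this value is at least $n!/n^n$. This was conjectured by van der Waerden and proved by Egorychev \cite{Ego} and Falikman \cite{Fal}. Gurvits \cite{Gur08} showed that the product form of $p$ is not needed: it is enough that $p$ be stable, that is, have no zeros with all coordinates in the upper half-plane.

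He also conjectured that the special form of $q$ is not needed; see \cite{Gur09} and the concluding remarks of \cite{GL21}. Let $p$ and $q$ be homogeneous stable polynomials of degree $n$ in $N$ variables, with nonnegative coefficients. The conjecture states that for every $\alpha \in \R_+^N$ with $\sum_i \alpha_i = n$,
\begin{equation}
\label{Conjecture}
\ip{p}{q} \geq \frac{n!}{n^n} \, \alpha^\alpha \Cp_\alpha(p) \Cp_\alpha(q),
\qquad \text{where } \Cp_\alpha(p) = \inf_{x > 0} \frac{p(x)}{x^\alpha}.
\end{equation}
When $q$ is a product of linear forms, and in particular when $N = 2$, this follows from \cite{Gur08}. For general pairs, Anari and Oveis Gharan \cite{AOG} proved it with $e^{-n}$ in place of $n!/n^n$. See \cite{SV,GL21} for related bounds, which are stronger when the degrees in the individual variables are bounded. As the $\alpha_i$ tend to zero, these bounds also miss \eqref{Conjecture} by a factor of about $\sqrt{2 \pi n}$. For determinantal polynomials, the problem is tied to the conjecture on quantum permanents in \cite{Gur06}; see \cite[Section 1.4]{GL26}.

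In the first part of the paper we treat $n = 3$, with no restriction on $N$ and without assuming any determinantal representation. After a scaling, the two polynomials have the same gradient at $(1, \ldots, 1)$, and we expand them around this point. For $3 \times 3$ permanents, a case first settled in \cite{MN}, this amounts to the familiar expansion around the matrix with equal entries. The normalized inner product becomes $1 + 3m + z$, where $m \geq 0$ comes from the second derivatives and $z$, which may be negative, from the third. Stability shows that the operators which make up $z$ are combinations of three positive operators with sum $I$, and this leads to the bound $z \geq -2.995 \, m$ (Theorem~\ref{Thm:Cubic}).

In the second part we pass to arbitrary degree. We show that a factor of $q$ of degree at most three can be replaced by a power of a linear form without increasing the inner product or decreasing the capacity. Consequently \eqref{Conjecture} holds for all $n$, $N$ and $p$ whenever $q$ is a product of such factors (Theorem~\ref{Thm:Main}). We do not settle the conjecture in full: our method does not reach pairs in which both polynomials have an irreducible factor of degree four or more.

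\section{Preliminaries}

\subsection{Stable polynomials}

We use multi-index notation $p(x) = \sum_\kappa p_\kappa x^\kappa$, with $0^0 = 1$. Inequalities between vectors are meant coordinatewise, $e_1, \ldots, e_N$ is the standard basis, and $\one = (1, \ldots, 1)$. Denote by $\St_n$ the set of homogeneous polynomials of degree $n$ with nonnegative coefficients which do not vanish when all the variables have positive imaginary part.

The following two properties are immediate from the definition. If $p \in \St_n$ and $A$ is a matrix with positive entries, then $p(Ax) \in \St_n$. If $y > 0$ and $\eta$ is real, then $t \mapsto p(t y + \eta)$ has only real zeros. If also $\eta \geq 0$, these zeros are nonpositive, and the inequality between their arithmetic and geometric means gives
\begin{equation}
\label{Tangent}
p(\eta) \leq p(y) \left( \frac{\eta \cdot \nabla p(y)}{n \, p(y)} \right)^n .
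\end{equation}

We also use a theorem of Lieb and Sokal \cite{LS}, see also \cite{COSW}: if $p \in \St_n$, $g \in \St_k$ and $k \leq n$, then $g(\partial) p$ is zero or belongs to $\St_{n-k}$.

\subsection{The inner product}

For homogeneous $p, q$ of degree $n$, let
\[
\ip{p}{q} = q(\partial) p = \sum_\kappa \kappa! \, p_\kappa q_\kappa .
\]
Then $\ip{p}{g h} = \ip{g(\partial) p}{h}$ and $\ip{p}{(a \cdot x)^n} = n! \, p(a)$. The theorem of Gurvits \cite{Gur08} states that for $h \in \St_n$ in $n$ variables,
\begin{equation}
\label{Gurvits}
\partial_1 \cdots \partial_n h \geq \frac{n!}{n^n} \inf_{t > 0} \frac{h(t)}{t_1 \cdots t_n}.
\end{equation}
The following consequence is known; we include the short derivation.

\begin{Lemma}
\label{Lem:Linear}
Inequality \eqref{Conjecture} holds if $p \in \St_n$ and $q(y) = \prod_{j=1}^n (a_j \cdot y)$ with all $a_j > 0$.
\end{Lemma}

\begin{proof}
Let $h(t) = p(\sum_j t_j a_j)$. Then $h \in \St_n$ and $\ip{p}{q} = \partial_1 \cdots \partial_n h$. Given $t > 0$, put $x = \sum_j t_j a_j$ and $y_i = \alpha_i / x_i$. By the arithmetic-geometric mean inequality,
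\[
t_1 \cdots t_n \, q(y) \leq \left( \frac{x \cdot y}{n} \right)^n = 1 .
\]
Therefore
\[
\frac{h(t)}{t_1 \cdots t_n} \geq p(x) q(y) \geq \Cp_\alpha(p) \Cp_\alpha(q) \, x^\alpha y^\alpha = \alpha^\alpha \Cp_\alpha(p) \Cp_\alpha(q),
\]
and \eqref{Gurvits} applies.
\end{proof}

\subsection{Symmetric multilinear forms}

For $p$ homogeneous of degree $d$, we denote by the capital letter $P$ the symmetric $d$-linear form with $P(x, \ldots, x) = p(x)$. A theorem of Banach \cite{Ban} states that on a Euclidean space,
\begin{equation}
\label{Banach}
\max_{\abs{x_1} = \ldots = \abs{x_d} = 1} \abs{P(x_1, \ldots, x_d)} = \max_{\abs{x} = 1} \abs{p(x)} .
\end{equation}

\subsection{Balanced pairs}

\begin{Defn}
Let $d \geq 2$. A pair $p, q \in \St_d$ is \emph{balanced} if $p(\one) = q(\one) = 1$ and $\nabla p(\one) = \nabla q(\one) = d \pi$ for some $\pi > 0$. For such a pair, define
\begin{gather*}
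\Phi(p,q) = \frac{1}{d!} \sum_\kappa \frac{\kappa! \, p_\kappa q_\kappa}{\pi^\kappa}, \qquad
\Sigma^p = \pi \pi^T - \frac{\nabla^2 p(\one)}{d(d-1)}, \qquad
m(p,q) = \sum_{i,j} \frac{\Sigma^p_{ij} \, \Sigma^q_{ij}}{\pi_i \pi_j},
\end{gather*}
with $\Sigma^q$ defined in the same way as $\Sigma^p$.
\end{Defn}

By Euler's identity, $\pi$ is a probability vector and $\Sigma^p \one = 0$. By Newton's inequality for the real-rooted polynomial $p(t \one + \eta)$, the matrix $\Sigma^p$ is positive semidefinite. The same holds for $\Sigma^q$, so $m(p,q) \geq 0$.

Let $U$ be the random vector equal to $e_i / \pi_i$ with probability $\pi_i$, so that $\E U = \one$ and $\pi \cdot U = 1$. Let $U_1, U_2, \ldots$ be independent copies of $U$. If a word $(i_1, \ldots, i_d)$ has content $\kappa$, then $P(e_{i_1}, \ldots, e_{i_d}) = \kappa! \, p_\kappa / d!$, and there are $d! / \kappa!$ such words. Hence
\begin{equation}
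\label{Expectation}
\Phi(p,q) = \E \bigl[ P(U_1, \ldots, U_d) \, Q(U_1, \ldots, U_d) \bigr].
\end{equation}

Let $H = \set{\eta \in \R^N : \pi \cdot \eta = 0}$. For $\eta, \eta' \in H$ we have
\[
P(\one, \ldots, \one, \eta) = 0, \qquad
P(\one, \ldots, \one, \eta, \eta') = - \eta^T \Sigma^p \eta' .
\]
Denote by $V$ the Euclidean space obtained from $H$ with the form $\Sigma^p$ by factoring out the null vectors, and by $V'$ the corresponding space for $q$. In both spaces we write $(\cdot | \cdot)$ for the inner product and $\abs{\cdot}$ for the norm. Let $u \in V$ and $v \in V'$ be the two images of $U - \one \in H$, and let $(u^{(i)}, v^{(i)})$ be the images of $U_i - \one$. These vectors have mean zero, and
\begin{equation}
\label{m}
m(p,q) = \E \bigl[ (u^{(1)} | u^{(2)}) \, (v^{(1)} | v^{(2)}) \bigr].
\end{equation}
For $d = 2$ we have $P(U_1, U_2) = 1 - (u^{(1)} | u^{(2)})$, and so
\begin{equation}
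\label{Quadratic}
\Phi(p,q) = 1 + m(p,q) \geq 1 \qquad (d = 2).
\end{equation}

\section{Stable cubics}

Throughout this section, $p, q \in \St_3$ is a balanced pair and $m = m(p,q)$. Denote by $T$ and $T'$ the restrictions of $P$ and $Q$ to $H \times H \times H$. We state the first lemma for $p$; it applies equally to $q$.

\begin{Lemma}
\label{Lem:Local}
\
\begin{enumerate}
\item
\label{Norm}
For $a, b, c \in H$, $\abs{T(a,b,c)} \leq 2 \abs{a} \abs{b} \abs{c}$. In particular, $T$ is a well-defined form on $V$.
\item
\label{Sandwich}
For every value of $u$ and every $\eta \in V$,
\[
4 (u | \eta)^2 - 2 \abs{\eta}^2 \leq T(u, \eta, \eta) \leq (u | \eta)^2 + \abs{\eta}^2 .
\]
\item
\label{Variance}
$\abs{u} \leq 1$, and $\E (u | \eta)^2 \leq \frac{1}{2} \abs{\eta}^2$ for all $\eta \in V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\eta \in H$, the polynomial
\[
p(t \one + \eta) = t^3 - 3 \abs{\eta}^2 t + T(\eta, \eta, \eta)
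\]
has real zeros, so $\abs{T(\eta, \eta, \eta)} \leq 2 \abs{\eta}^3$. Apply \eqref{Banach} to the norm $(\abs{\eta}^2 + \eps \, \eta \cdot \eta)^{1/2}$ on $H$ and let $\eps \to 0$. This proves part \eqref{Norm}.

For part \eqref{Sandwich}, fix a value of $U$ and consider the rational function
\[
R(t) = \frac{(U \cdot \nabla p)(t \one + \eta)}{3 \, p(t \one + \eta)}
= \frac{t^2 - 2 (u | \eta) t + T(u, \eta, \eta) - \abs{\eta}^2}{t^3 - 3 \abs{\eta}^2 t + T(\eta, \eta, \eta)} .
\]
Let $\Im t > 0$. Since $U \geq 0$, all the zeros of $s \mapsto p(t \one + \eta + s U)$ lie in the open lower half-plane. Taking the logarithmic derivative at $s = 0$, we obtain $\Im R(t) \leq 0$. As $R$ is real and $t R(t) \to 1$ at infinity, it follows that
\[
R(t) = \sum_j \frac{\omega_j}{t - \lambda_j}, \qquad \lambda_j \in \R, \quad \omega_j > 0, \quad \sum_j \omega_j = 1 .
\]
In particular $R$ has no nonreal zeros. So the quadratic numerator above has nonnegative discriminant, which is the upper bound. Expanding at infinity,
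\[
R(t) = \frac{1}{t} - \frac{2 (u | \eta)}{t^2} + \frac{T(u, \eta, \eta) + 2 \abs{\eta}^2}{t^3} + O(t^{-4}).
\]
The lower bound is now the inequality $(\sum_j \omega_j \lambda_j)^2 \leq \sum_j \omega_j \lambda_j^2$.

Comparing the two ends of part \eqref{Sandwich} gives $(u | \eta)^2 \leq \abs{\eta}^2$. Taking the expectation of the lower bound, and using $\E u = 0$, gives the rest of part \eqref{Variance}.
\end{proof}

\begin{Notation}
Let $M : V' \to V$ be the covariance operator, $M b = \E[(v | b) \, u]$. Let $\sigma_1 \geq \ldots \geq \sigma_r > 0$ be its nonzero singular values, and put $\sigma_j = 0$ for $j > r$. Choose orthonormal systems $\set{a_j} \subset V$ and $\set{b_j} \subset V'$ so that
\begin{equation}
\label{SVD}
\E \bigl[ (u | a) (v | b) \bigr] = \sum_{j=1}^r \sigma_j \, (a | a_j) (b | b_j)
\qquad (a \in V, \ b \in V').
\end{equation}
Denote $T_{jkl} = T(a_j, a_k, a_l)$, $T'_{jkl} = T'(b_j, b_k, b_l)$, and
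\[
z = \sum_{j,k,l} \sigma_j \sigma_k \sigma_l \, T_{jkl} T'_{jkl}, \qquad
d_j = \E \bigl[ (u | a_j)^2 + (v | b_j)^2 \bigr].
\]
\end{Notation}

Since $\sigma_j = \E[(u | a_j)(v | b_j)] \leq d_j / 2$, Lemma~\ref{Lem:Local}\eqref{Variance} shows that
\begin{equation}
\label{Sums}
0 \leq d_j \leq 1, \qquad \sum_j d_j \leq 2, \qquad \sum_j \sigma_j \leq 1 .
\end{equation}

\begin{Lemma}
\label{Lem:Expansion}
$m = \sum_j \sigma_j^2$ and $\Phi(p,q) = 1 + 3m + z$.
\end{Lemma}

\begin{proof}
The first formula follows from \eqref{m} and \eqref{SVD}. For the second, expand
\[
P(U_1, U_2, U_3) = 1 - \sum_{i < j} (u^{(i)} | u^{(j)}) + T(u^{(1)}, u^{(2)}, u^{(3)}),
\]
do the same for $Q$, and substitute in \eqref{Expectation}. A product of two terms which involve different sets of superscripts is linear in one of the independent centered vectors, so it has mean zero. The remaining products have means $1$, $m$ (three times) and, by applying \eqref{SVD} in each of the three arguments, $z$.
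\end{proof}

If $m = 0$ then $z = 0$. If $m > 0$, define
\[
\rho = 1 - \frac{\sigma_1^2 + \sigma_2^2}{m} \in [0, 1).
\]
The next lemma controls $z$ unless both $m$ and $\rho$ are small. The one after it covers the remaining case.

\begin{Lemma}
\label{Lem:Positive}
If $m > 0$, then
\[
z \geq -4m + 16 m^2 \qquad \text{and} \qquad z \geq -4m + 8 m^2 + \tfrac{8}{3} \rho m .
\]
\end{Lemma}

\begin{proof}
Let $T_u$ be the symmetric operator on $V$ with quadratic form $T(u, \eta, \eta)$, and let $u \otimes u$ be the one with quadratic form $(u | \eta)^2$. By Lemma~\ref{Lem:Local}\eqref{Sandwich}, the three random operators
\[
A_1 = u \otimes u, \qquad
A_2 = \frac{2 I - 4 u \otimes u + T_u}{3}, \qquad
A_3 = \frac{I + u \otimes u - T_u}{3}
\]
are positive semidefinite. With $(t_1, t_2, t_3) = (2, 1, -2)$, they satisfy
\[
\sum_i A_i = I, \qquad \sum_i t_i A_i = T_u .
\]
Define $T'_v$ and $A'_1, A'_2, A'_3$ on $V'$ in the same way, and let
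\[
w_{ik} = \E \tr (A_i M A'_k M^*) \geq 0 .
\]
Since $\E T_u = 0$ and $\E T'_v = 0$,
\begin{equation}
\label{Marginals}
\sum_{i,k} w_{ik} = m, \qquad \sum_{i,k} t_i w_{ik} = \sum_{i,k} t_k w_{ik} = 0 .
\end{equation}
By \eqref{SVD},
\begin{equation}
\label{Product}
\sum_{i,k} t_i t_k w_{ik}
= \sum_{j,l} \sigma_j \sigma_l \, \E \bigl[ T(u, a_j, a_l) \, T'(v, b_j, b_l) \bigr] = z .
\end{equation}
Next, $\E (u | M v) = m$, so
\begin{equation}
\label{Corner}
w_{11} = \E (u | M v)^2 \geq m^2 .
\end{equation}
Finally, by \eqref{Sums} and the ordering of the $\sigma_j$,
\begin{equation}
\label{Border}
\sum_k w_{1k} + \sum_i w_{i1} = \sum_j \sigma_j^2 d_j \leq \sigma_1^2 + \sigma_2^2 = (1 - \rho) m .
\end{equation}

We have $(t_i + 2)(t_k + 2) \geq 16 \, \delta_{i1} \delta_{k1}$. Multiplying by $w_{ik}$, summing, and using \eqref{Marginals}--\eqref{Corner}, we get $z + 4m \geq 16 m^2$. For the second inequality, observe that
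\[
\left[ t_i t_k - \tfrac{2}{3} (t_i + t_k) + \tfrac{4}{3} + \tfrac{8}{3} (\delta_{i1} + \delta_{k1}) \right]_{i,k=1}^3
= \begin{pmatrix} 8 & 4 & 0 \\ 4 & 1 & 0 \\ 0 & 0 & 8 \end{pmatrix}.
\]
Summing against $w_{ik}$ and using \eqref{Marginals}--\eqref{Border}, we get $z + \frac{4}{3} m + \frac{8}{3} (1 - \rho) m \geq 8 m^2$.
\end{proof}

\begin{Lemma}
\label{Lem:Small}
If $m > 0$, then
\[
\frac{\abs{z}}{m} \leq 4 \sqrt{2 m (1 - \rho)} \, \bigl( 1 + \sqrt{\rho} + \rho \bigr) + 4 \rho .
\]
\end{Lemma}

\begin{proof}
For $B \subset \set{1, \ldots, r}$, let $m_B = \sum_{k \in B} \sigma_k^2$. For fixed $j$, the symmetric matrices $(T_{jkl})_{k,l}$ and $(T'_{jkl})_{k,l}$ have operator norm at most $2$, by Lemma~\ref{Lem:Local}\eqref{Norm}. So their rows and columns have length at most $2$, and by the Cauchy--Schwarz inequality,
\begin{equation}
\label{Slice}
\sum_{k \in B, \, l \in C} \sigma_k \sigma_l \abs{T_{jkl} T'_{jkl}}
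\leq \Bigl( \sum_{k \in B} \sigma_k^2 \sum_l T_{jkl}^2 \Bigr)^{1/2} \Bigl( \sum_{l \in C} \sigma_l^2 \sum_k T_{jkl}'^{\,2} \Bigr)^{1/2}
\leq 4 \sqrt{m_B m_C} .
\end{equation}
By symmetry, the same estimate holds with any one of the three indices fixed.

Let $L = \set{3, \ldots, r}$, so that $m_L = \rho m$, and let $\nu = \sigma_1 + \sigma_2$. Split the sum defining $z$ into four parts, and apply \eqref{Slice} to each.
\begin{enumerate}
\item The terms with $j \leq 2$ contribute at most $4 \nu m$ in absolute value.
\item The terms with $j \in L$ and $k \leq 2$ contribute at most $4 \nu m \sqrt{\rho}$; here we fix $k$.
\item The terms with $j, k \in L$ and $l \leq 2$ contribute at most $4 \nu m \rho$; here we fix $l$.
\item The terms with $j, k, l \in L$ contribute at most $4 m \rho \sum_j \sigma_j \leq 4 m \rho$, by \eqref{Sums}.
\end{enumerate}
It remains to note that $\nu \leq \sqrt{2 m (1 - \rho)}$.
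\end{proof}

\begin{Thm}
\label{Thm:Cubic}
For every balanced pair $p, q \in \St_3$, in any number of variables,
\[
\Phi(p,q) \geq 1 + \frac{m(p,q)}{200}.
\]
Moreover, $\Phi(p,q) = 1$ if and only if $\Sigma^p \diag(\pi)^{-1} \Sigma^q = 0$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Lem:Expansion}, we need to show that $z \geq -2.995 \, m$. This is clear for $m = 0$. Suppose that $m > 0$ and $z < -2.995 \, m$. The two inequalities of Lemma~\ref{Lem:Positive} give $16 m < 1.005$ and $8 m + \frac{8}{3} \rho < 1.005$. Therefore
\[
\sqrt{m} < 0.251, \qquad \rho < 0.377 - 3m, \qquad \sqrt{\rho} < 0.615 .
\]
Let $\varphi(s) = \sqrt{1 - s^2} \, (1 + s + s^2)$. The derivative of $\varphi$ has the sign of $1 + s - 2 s^2 - 3 s^3$. This polynomial is concave on $[0, 0.615]$ and positive at both endpoints. So $\varphi$ is increasing on this interval, and $\varphi(\sqrt{\rho}) \leq \varphi(0.615) < 1.572$. Since $4 \sqrt{2} \cdot 1.572 < 8.9$, Lemma~\ref{Lem:Small} gives
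\[
\frac{\abs{z}}{m} < 8.9 \sqrt{m} - 12 m + 1.508 .
\]
The function $8.9 s - 12 s^2$ is increasing on $[0, 0.251]$, and its value at the right endpoint is less than $1.478$. Hence $\abs{z} < 2.986 \, m$, a contradiction.

It follows that $\Phi(p,q) = 1$ exactly when $m = 0$. With $D = \diag(\pi)^{-1/2}$, the number $m$ is the trace of the product of the positive semidefinite matrices $D \Sigma^p D$ and $D \Sigma^q D$. So it vanishes if and only if their product does.
\end{proof}

\begin{Ex}
Let $A$ be a doubly stochastic $3 \times 3$ matrix, and take one variable $x_{ij}$ for each nonzero entry. The polynomials $p = \prod_i \sum_j A_{ij} x_{ij}$ and $q = \prod_j \sum_i A_{ij} x_{ij}$ form a balanced pair with $\pi = A/3$, and
\[
\Phi(p,q) = \frac{9}{2} \per A, \qquad m = \frac{1}{4} \sum_{i,j} \Bigl( A_{ij} - \frac{1}{3} \Bigr)^2 .
\]
If $A$ has zeros on the diagonal and $\frac{1}{2}$ elsewhere, then $\Phi = \frac{9}{8}$, $m = \frac{1}{8}$ and $z = - \frac{1}{4}$. Thus $z$ can be negative, and the first inequality of Lemma~\ref{Lem:Positive} can be an equality.
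\end{Ex}

\begin{Remark}[Non-determinantal cubics]
Theorem~\ref{Thm:Cubic} is not a statement about matrices in disguise. Saunderson \cite{Sau} constructed a hyperbolic cubic no power of which has a definite determinantal representation. Written in a basis contained in its hyperbolicity cone, such a cubic belongs to $\St_3$.
\end{Remark}

\section{Arbitrary degree}

We first remove the normalization, by a scaling of Sinkhorn type. The result is put in a form which can be applied to one factor at a time.

\begin{Prop}
\label{Prop:Replace}
Let $d \leq 3$, and let $p, q \in \St_d$ have all their coefficients of degree $d$ positive. Then there is a linear form $\ell$ with positive coefficients such that
\[
q \leq \ell^d \ \text{ on } \R_+^N \qquad \text{and} \qquad \ip{p}{\ell^d} \leq \ip{p}{q}.
\]
\end{Prop}

\begin{proof}
For $d = 1$, take $\ell = q$. Let $d \in \set{2, 3}$. The map $x \mapsto \nabla q(\nabla p(x))$ is continuous on the standard simplex, and its values have positive coordinates. Normalize it to take values in the simplex. By Brouwer's theorem it then has a fixed point $x$, and $x > 0$. Let
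\[
y = \frac{\nabla p(x)}{d \, p(x)} > 0 .
\]
Then $x \cdot y = 1$, and $\nabla q(y)$ is a multiple of $x$. By Euler's identity, $\nabla q(y) = d \, q(y) \, x$. Therefore the polynomials
\[
\tilde{p}(\eta) = \frac{p(x_1 \eta_1, \ldots, x_N \eta_N)}{p(x)}, \qquad
\tilde{q}(\eta) = \frac{q(y_1 \eta_1, \ldots, y_N \eta_N)}{q(y)}
\]
form a balanced pair, with $\pi_i = x_i y_i$. By \eqref{Quadratic} or Theorem~\ref{Thm:Cubic},
\[
\ip{p}{q} = d! \, p(x) q(y) \, \Phi(\tilde{p}, \tilde{q}) \geq d! \, p(x) q(y).
\]
Let $\ell(\eta) = q(y)^{1/d} \, (x \cdot \eta)$. The right-hand side above equals $\ip{p}{\ell^d}$, and $q \leq \ell^d$ on $\R_+^N$ by \eqref{Tangent}.
\end{proof}

\begin{Thm}
\label{Thm:Main}
Let $p \in \St_n$, and let $q = q_1 \cdots q_s$ have degree $n$, where each $q_j$ belongs to $\St_1 \cup \St_2 \cup \St_3$. Then for every $\alpha \in \R_+^N$ with $\sum_i \alpha_i = n$,
\[
\ip{p}{q} \geq \frac{n!}{n^n} \, \alpha^\alpha \Cp_\alpha(p) \Cp_\alpha(q).
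\]
In particular, the conjecture \eqref{Conjecture} holds for all pairs of degree at most three.
\end{Thm}

\begin{proof}
Substitute $x + \eps (\one \cdot x) \one$ for $x$ in $p$ and in all the $q_j$. This preserves stability and makes all the coefficients positive. It does not decrease the values on $\R_+^N$, so it does not decrease the capacities. Since the inner product is continuous as $\eps \to 0$, we may assume that all the coefficients were positive to begin with.

Write $q = g \, q_1$, and let $d$ be the degree of $q_1$. The polynomial $g(\partial) p$ has positive coefficients, and by the Lieb--Sokal theorem it belongs to $\St_d$. Proposition~\ref{Prop:Replace}, applied to $g(\partial) p$ and $q_1$, produces a linear form $\ell$ with
\[
\ip{p}{g \, \ell^d} = \ip{g(\partial) p}{\ell^d} \leq \ip{g(\partial) p}{q_1} = \ip{p}{q},
\qquad g \, \ell^d \geq q \ \text{ on } \R_+^N .
\]
Repeat this step for $q_2, \ldots, q_s$, each time with $g$ the product of all the other current factors. We arrive at a product $h$ of $n$ linear forms with positive coefficients, such that $\ip{p}{h} \leq \ip{p}{q}$ and $h \geq q$ on $\R_+^N$. Then $\Cp_\alpha(h) \geq \Cp_\alpha(q)$, and Lemma~\ref{Lem:Linear} for the pair $p, h$ completes the proof.
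\end{proof}

The constant is optimal for every $n$: equality holds for $p = q = (\one \cdot x)^n$ and $\alpha = \frac{n}{N} \one$.

A probability measure $\mu$ on the $n$-element subsets of $\set{1, \ldots, N}$ is \emph{strongly Rayleigh of rank $n$} if $\sum_S \mu(S) \prod_{i \in S} x_i$ is stable \cite{BBL}.

\begin{Cor}
\label{Cor:Rayleigh}
Let $\mu$ and $\mu'$ be strongly Rayleigh measures of rank $n$, under both of which the element $i$ has probability $\alpha_i > 0$. Suppose that $\mu'$ is a product of strongly Rayleigh measures of rank at most three on disjoint sets. Then
\[
\sum_S \frac{\mu(S) \, \mu'(S)}{\prod_{i \in S} \alpha_i} \geq \frac{n!}{n^n}.
\]
\end{Cor}

\begin{proof}
Let $p$ be the generating polynomial of $\mu$, and let $q$ be that of $\mu'$ evaluated at $(x_i / \alpha_i)_i$. The left-hand side is $\ip{p}{q}$. By Jensen's inequality, $\Cp_\alpha(p) = 1$ and $\Cp_\alpha(q) = \alpha^{-\alpha}$.
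\end{proof}

\begin{Remark}[Lorentzian polynomials]
If all the factors $q_j$ have degree at most two, Theorem~\ref{Thm:Main} holds for every Lorentzian $p$, in the sense of \cite{BH}, with the same proof. Indeed, Lorentzian polynomials are preserved by nonnegative linear substitutions and by the operators $g(\partial)$ with $g \in \St_k$ \cite[Theorems 2.10 and 3.4]{BH}. Nonzero Lorentzian quadratics are stable. Finally, Lorentzian polynomials are strongly log-concave, so \eqref{Gurvits} holds for them by \cite{Gur09}. For cubic factors, our proof uses the stability of $p$ through Lemma~\ref{Lem:Local}.
\end{Remark}

\begin{Remark}[Higher degree]
The restriction $d \leq 3$ enters this section only through the inequality $\Phi \geq 1$ for balanced pairs of degree $d$. A proof of that inequality for any further $d$ would extend Theorem~\ref{Thm:Main} to factors of degree $d$. For $d = 4$, the expansion in Lemma~\ref{Lem:Expansion} acquires a fourth-order term, which we have not been able to control.
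\end{Remark}

\end{document}
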